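\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{define}[equation]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\gh}{\mathfrak{g}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ccc}{\mathbf{c}}
\newcommand{\oo}{\mathbf{0}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
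\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ord}{ord}

\title[Optimal weight bounds for lattice cohomology]
{Optimal weight bounds for the lattice cohomology\\ of curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Nonpositivity Theorem of Kubasch, N\'emethi and Schefler says that the reduced lattice cohomology $\bH^q_{\red,2n}$ of a reduced curve singularity vanishes for $n>0$.

We find the optimal bound in every cohomological degree and every ambient dimension: (a) $\bH^q_{\red,2n}$ vanishes for $n>-q$, and all remaining bidegrees occur; (b) for curves in $(\bC^N,0)$ the largest possible weight is given by an explicit formula, which equals $-q^2$ for $N=2$; (c) for plane curves of multiplicity $m\geq 2q+2$ it is $-q(m-q-2)$. We also show that $\bH^0$ determines the multiplicity of a Gorenstein curve up to a factor of two. The main tool is a simplicial model of lattice cohomology whose vertices are the local minima of the weight function.
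\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Lattice cohomology was first defined by N\'emethi for links of normal surface singularities \cite{Nlattice}. \'Agoston and N\'emethi \cite{AgNe} constructed a version for an arbitrary reduced complex curve singularity $(C,o)$. If the curve has $r$ branches, the Hilbert function of their valuations gives a weight function $w$ on $\bZ^r_{\geq 0}$, and the sublevel sets of $w$ span a tower of finite cubical complexes $\cdots\subset S_n\subset S_{n+1}\subset\cdots$. The groups
$$\bH^q_{2n}(C,o)=H^q(S_n,\bZ),\qquad \bH^q_{\red,2n}(C,o)=\widetilde H^q(S_n,\bZ)\qquad (q\geq 0,\ n\in\bZ)$$
form the lattice cohomology and its reduced version. Both are $\bZ[U]$-modules, with $U$ acting by restriction. The Euler characteristic of the theory is the delta invariant.

\subsection{}
A basic question about this invariant is in which bidegrees it can be nonzero. The Nonpositivity Theorem of Kubasch, N\'emethi and Schefler \cite[Theorems 6.1.1 and 6.1.2]{KNS} states that $S_n$ is contractible for $n>0$. N\'emethi and Schefler later extended it to the lattice homology of submodules, a setting which includes normal isolated singularities of higher dimension \cite[Theorem 4.9.9 and Section 13]{NS}. Their bound does not depend on $q$, and for curves it is again $n\leq 0$.

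Two further theorems of \cite{KNS} concern the module $\bH^0$. It detects the Gorenstein property, and for plane curves it determines the multiplicity $m$. Precisely, if $m\geq 3$ and
\begin{equation}\label{eq:M}
M=\max\{\,n<0\ |\ \ker(U:\bH^0_{2n}\to\bH^0_{2n-2})\neq 0\,\},
\end{equation}
then plane curves satisfy the Multiplicity Formula $m=2-M$. The irreducible case was proved earlier in \cite{KNS1}, where it is also shown that $\bH^*$ does not determine the multiplicity of a Gorenstein curve.

\subsection{}
We show that the bound $n\leq 0$ is attained only for $q=0$, and we replace it by the optimal one. For $N\geq 2$ and $q\geq 0$ set
$$\beta(N,q)=q+2\sum_{i\geq 1}\max\Big\{0,\ q+1-\binom{N+i-1}{i}\Big\}.$$

\begin{theorem}[see Theorems \ref{th:main}, \ref{th:sharp} and \ref{th:plane}]\label{th:intro}
Let $(C,o)$ be a reduced curve singularity of multiplicity $m$, and assume that $\bH^q_{\red,2n}(C,o)\neq 0$.

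\noindent (a) One has $n\leq -q$ and $m\geq 2q+2$. Every pair $(q,n)$ with $q\geq 0$ and $n\leq -q$ occurs for some curve.

\noindent (b) If $(C,o)\subset(\bC^N,0)$, then $n\leq-\beta(N,q)$. Equality occurs for every $N\geq 2$ and $q\geq 0$.

\noindent (c) If $(C,o)$ is a plane curve, then $n\leq -q(m-q-2)$. Equality occurs for every $q\geq 0$ and $m\geq 2q+2$.
\end{theorem}

We have $\beta(2,q)=q^2$, and $\beta(N,q)=q$ exactly when $N>q$. For fixed $N$ the order of growth is $q^{N/(N-1)}$. The first values are these:
$$\begin{array}{c|ccccccc}
q&0&1&2&3&4&5&6\\ \hline
\beta(2,q)&0&1&4&9&16&25&36\\
\beta(3,q)&0&1&2&5&8&11&16\\
\beta(4,q)&0&1&2&3&6&9&12
\end{array}$$
Part \textit{(a)} has a homotopical form, which contains the contractibility theorem of \cite{KNS}: for $n\leq 0$ the space $S_n$ can be made contractible by attaching cells of dimension at most $1-n$, and for $n>0$ no cells are needed (Corollary \ref{cor:cells}).

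The same methods strengthen the two theorems on $\bH^0$.

\begin{theorem}\label{th:intro2}
(a) (Theorem \ref{th:gormult}) If $(C,o)$ is Gorenstein and $m\geq 4$, then $2-M\leq m\leq -2M$. Both bounds are attained for every $M\leq -2$.

\noindent (b) (Theorem \ref{th:S0}) If $m\geq 3$, then $S_0$ has the homotopy type of three points when $(C,o)$ is Gorenstein, and of two points otherwise.
\end{theorem}

In \cite{KNS} the local minima of $w$ are identified with the generators of $\ker U$ in $\bH^0$. Our starting point is that \emph{chains} of local minima compute the whole tower $\{S_n\}_n$ up to homotopy. Only chains whose endpoints differ by at most the multiplicity vector contribute, and we bound the weight of such a chain in terms of its length.

Several ingredients come from earlier work. The inequalities (\ref{eq:trans}) and (\ref{eq:dual}) are from \cite{KNS}, and (\ref{eq:fold}) is a variant of the dual path argument used there. The local minima behave like the cyclic flats of a matroid (see \cite{BdM}), and Lemma \ref{lem:closure} is modelled on that theory. Quillen's fibre lemma was applied to lattice homology in the proof of the Independence Theorem of \cite{NS}.

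\subsection{}
Section 2 fixes the notation and lists the facts we quote. Section 3 constructs the simplicial model and estimates the weights of its simplices. Section 4 proves parts \textit{(a)} and \textit{(b)} of Theorem \ref{th:intro}. Section 5 treats the multiplicity, first for plane curves and then for Gorenstein curves. Section 6 describes $S_0$.

\section{The weight function of a reduced curve singularity}

The material of this section can be found in \cite{AgNe} and \cite[Section 2]{KNS}. For a smooth germ each $S_n$ is empty or an interval, so we assume throughout that $(C,o)$ is singular.

\subsection{Definition of the spaces $S_n$}
Let $\cO$ be the local ring of $(C,o)$ and $\overline\cO=\bigoplus_{i=1}^r\bC\{t_i\}$ its normalization. Let $\vv=(\vv_1,\dots,\vv_r)$ be the vector of the $t_i$-adic orders. For $\ell\in\bZ^r_{\geq0}$ write $|\ell|=\sum_i\ell_i$ and
$$\cF(\ell)=\{f\in\cO\ |\ \vv(f)\geq\ell\},\qquad \hh(\ell)=\dim\cO/\cF(\ell),\qquad \gh(\ell)=|\ell|-\hh(\ell).$$
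The \emph{weight function} is
$$w(\ell)=2\hh(\ell)-|\ell|=\hh(\ell)-\gh(\ell).$$
The space $S_n\subset\bR^r_{\geq0}$ is the union of the closed lattice cubes, of any dimension, all of whose vertices have weight at most $n$. It is a finite complex.

The lattice is ordered coordinatewise, and $a<b$ means $a\leq b$ and $a\neq b$. We write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum, $e_i$ for the basis vectors, and $\mathbf 1=\sum_ie_i$. For $a\leq b$ let $R(a,b)=\{x\in\bR^r\,|\,a\leq x\leq b\}$.

From $\ell$ to $\ell+e_i$ exactly one of $\hh$ and $\gh$ increases by $1$, and the other is unchanged. Moreover, $\hh$ is \emph{submodular}:
\begin{equation}\label{eq:sub}
\hh(a\vee b)-\hh(b)\leq \hh(a)-\hh(a\wedge b).
\end{equation}
Hence the same inequality holds for $w$, and the opposite one for $\gh$.

\subsection{The semigroup, the multiplicity and the conductor}
The semigroup of values $\cS=\vv(\cO)\cap\bZ^r_{\geq0}$ satisfies
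$$\cS=\{\,\ell\ |\ \hh(\ell+e_i)>\hh(\ell)\text{ for all }i\,\}.$$
Its least nonzero element is the multiplicity vector $\mm\geq\mathbf 1$, the value of a generic linear form. The multiplicity is $m=|\mm|$. We have $\hh(\mm)=1$ and $w(\mm)=2-m$. The conductor $\ccc$ is defined by $(\cO:\overline\cO)=\bigoplus_it_i^{c_i}\bC\{t_i\}$, so every $\ell\geq\ccc$ lies in $\cS$. The delta invariant is $\delta=\gh(\ccc)$.

If $\sigma\in\cS$ and $\oo\leq a\leq b$, multiplication by a function of value $\sigma$ embeds $\cF(a)/\cF(b)$ in $\cF(a+\sigma)/\cF(b+\sigma)$. This gives the \emph{translation inequality} (cf.\ \cite[Lemma 5.2.2]{KNS})
\begin{equation}\label{eq:trans}
\hh(b)-\hh(a)\leq\hh(b+\sigma)-\hh(a+\sigma).
\end{equation}
Again the same inequality holds for $w$, and the opposite one for $\gh$.

\subsection{Gorenstein symmetry}\label{ss:gor}
By \cite[Theorem 4.1.1]{KNS}, $(C,o)$ is Gorenstein if and only if $w(\ccc)=0$, and in that case $w(\ccc-\ell)=w(\ell)$ for $\oo\leq\ell\leq\ccc$. Since then $|\ccc|=2\delta$, the symmetry can be written as
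\begin{equation}\label{eq:gor}
\hh(\ccc-\ell)=\delta-\gh(\ell)\qquad(\oo\leq\ell\leq\ccc).
\end{equation}

\section{Chains of local minima of the weight function}

\subsection{Local minimum points}\label{ss:locmin}
Following \cite[Section 3]{KNS}, the set of \emph{generalized local minima} and the set of \emph{local minima} of $w$ are
$$\cG=\{\,\ell\ |\ \gh(\ell-e_i)<\gh(\ell)\text{ whenever }\ell_i>0\,\},\qquad \cZ=\cS\cap\cG.$$
Thus $\cZ$ consists of the points whose weight is smaller than that of all their neighbours. It is shown there that $\cG\subset R(\oo,\ccc)$, that $\oo,\mm,\ccc\in\cZ$, and that the rank of $\ker(U:\bH^0_{2n}\to\bH^0_{2n-2})$ is the number of local minima of weight $n$.

Applying (\ref{eq:sub}) to the pairs $(a+e_i,\sigma)$ and $(\gamma,a-e_i)$ we get
\begin{align}
\sigma\in\cS,\ \ a\leq\sigma,\ \ a_i=\sigma_i\quad&\Longrightarrow\quad \hh(a+e_i)>\hh(a),\label{eq:S}\\
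\gamma\in\cG,\ \ a\geq\gamma,\ \ a_i=\gamma_i>0\quad&\Longrightarrow\quad \gh(a-e_i)<\gh(a).\label{eq:G}
\end{align}

\begin{lemma}\label{lem:closure}
Let $\ell\in\bZ^r_{\geq 0}$.

\noindent (a) There is a least $\ell^+\in\cS$ with $\ell^+\geq\ell$, and $\hh(\ell^+)=\hh(\ell)$. If $\ell\in\cG$, then $\ell^+\in\cZ$.

\noindent (b) There is a greatest $\ell^-\in\cG$ with $\ell^-\leq\ell$, and $\gh(\ell^-)=\gh(\ell)$. If $\ell\in\cS$, then $\ell^-\in\cZ$.

\noindent In particular, the maps $\ell\mapsto\ell^\pm$ preserve the order, and $\cS$ is closed under $\wedge$.
\end{lemma}

\begin{proof}
\textit{(a)} Starting from $\ell$, move upwards along edges on which $\hh$ is constant for as long as possible. By (\ref{eq:S}) the path stays below every $\sigma\in\cS$ with $\sigma\geq\ell$. So it stops, and its endpoint is the required $\ell^+\in\cS$. Let $\ell\in\cG$. If $\ell^+_i>\ell_i$, then $\hh(\ell^+-e_i)=\hh(\ell^+)$ by monotonicity, hence $\gh(\ell^+-e_i)<\gh(\ell^+)$. If $\ell_i^+=\ell_i>0$, the same follows from (\ref{eq:G}).

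\textit{(b)} Move downwards from $\ell$ along edges on which $\gh$ is constant. By (\ref{eq:G}) the path stays above every $\gamma\in\cG$ with $\gamma\leq\ell$, and it ends at a point $\ell^-\in\cG$. Let $\ell\in\cS$. Then $\hh(\ell^-+e_i)>\hh(\ell^-)$ follows from $\gh(\ell^-+e_i)=\gh(\ell^-)$ if $\ell^-_i<\ell_i$, and from (\ref{eq:S}) if $\ell_i^-=\ell_i$.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $s\in\cG$ and $\oo\leq a\leq s$. Then
\begin{equation}\label{eq:fold}
w\big(a\vee(s-a)\big)\leq w(a).
\end{equation}
In particular, $w(s)\leq 0$.
\end{lemma}

\begin{proof}
We first recall the argument of \cite[Corollary 3.2.6]{KNS}. Let $\oo\leq\ell\leq s-e_i$. If $f\in\cF(\ell)\setminus\cF(\ell+e_i)$ and $f'\in\cF(s-\ell-e_i)\setminus\cF(s-\ell)$, then $ff'\in\cF(s-e_i)\setminus\cF(s)$, which contradicts $s\in\cG$. So $w$ cannot increase both on an edge of $R(\oo,s)$ and on its mirror image. Summing along an increasing path we get
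\begin{equation}\label{eq:dual}
w(u)-w(a)\leq w(s-u)-w(s-a)\qquad(\oo\leq a\leq u\leq s).
\end{equation}
Take $u=a\vee(s-a)$. Then $s-u=a\wedge(s-a)$, so submodularity gives $w(u)-w(a)\leq w(s-a)-w(s-u)$. Adding the two inequalities gives (\ref{eq:fold}). The last claim is the case $a=\oo$.
\end{proof}

\subsection{The simplicial model}
For lattice points $\oo\leq a\leq b$ put
$$W(a,b)=\hh(b)-\gh(a).$$
This number does not decrease when $R(a,b)$ is enlarged, and $W(\ell,\ell)=w(\ell)$.

\begin{define}
Let $K$ be the order complex of $\cZ$: its $k$-simplices are the chains $z_0<\dots<z_k$ of local minima. Let $K_n\subset K$ be the subcomplex of the chains with $W(z_0,z_k)\leq n$.
\end{define}

The complex $K$ is a cone with apex $\oo$, so it is contractible. We identify finite posets with their order complexes and use two standard facts \cite[Section 1]{Quillen}.
\begin{itemize}
\item[(Q1)] Order preserving maps $f,f':P\to P'$ with $f(x)\leq f'(x)$ for all $x$ are homotopic.
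\item[(Q2)] An order preserving map $f:P\to P'$ is a homotopy equivalence if $\{x\,|\,f(x)\leq y\}$ is contractible for every $y\in P'$.
\end{itemize}

\begin{theorem}\label{th:model}
The towers $\{S_n\}_n$ and $\{K_n\}_n$ are connected by a zigzag of homotopy equivalences which commute with the inclusions. In particular, $\bH^*(C,o)\cong\bigoplus_nH^*(K_n,\bZ)$ as bigraded $\bZ[U]$-modules.
\end{theorem}

\begin{proof}
Let $P_n$ be the set of pairs $a\leq b$ with $W(a,b)\leq n$, ordered by inclusion of the rectangles $R(a,b)$. All these rectangles lie in $S_n$, so $P_n$ is finite.

Suppose that $R(a,b)$ is a cube, that is, $b-a\leq\mathbf 1$. Let $\ell$ be maximal among its vertices with $\gh(\ell)=\gh(a)$. Then $\cF(\ell+e_i)=\cF(\ell)$ whenever $\ell_i<b_i$. Intersecting these ideals gives $\cF(b)=\cF(\ell)$, so $w(\ell)=W(a,b)$. Thus $W(a,b)$ is the largest weight of a vertex of the cube, and the cubes in $P_n$ form the face poset of $S_n$. The inclusion of this poset in $P_n$ is a homotopy equivalence by (Q2), since the cubes below $(a,b)\in P_n$ form the face poset of the rectangle $R(a,b)$.

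Next consider the subposets
$$P_n'=P_n\cap(\cG\times\cS),\qquad P_n''=P_n\cap(\cZ\times\cZ).$$
By Lemma \ref{lem:closure}, the map $(a,b)\mapsto(a^-,b^+)$ preserves $W$. It is an order preserving retraction $P_n\to P_n'$ which enlarges every rectangle. If $(a,b)\in P_n'$, then $a^+,b^-\in\cZ$ and $a^+\leq b$, hence $a\leq a^+\leq b^-\leq b$. So $(a,b)\mapsto(a^+,b^-)$ is an order preserving retraction $P'_n\to P''_n$ which shrinks every rectangle. By (Q1) the inclusions $P_n''\subset P_n'\subset P_n$ are homotopy equivalences.

Finally, send a chain $z_0<\dots<z_k$ to $(z_0,z_k)$. This maps the face poset of $K_n$ to $P''_n$. The chains mapped below $(p,s)$ are all the chains in $\cZ\cap R(p,s)$, and they form a cone. So (Q2) applies once more. All the maps used commute with the inclusions.
\end{proof}

\subsection{Short intervals}
For $p\leq s$ in $\cZ$ let $K[p,s]$ be the order complex of $\cZ\cap R(p,s)$. Let $\partial K[p,s]$ be the subcomplex of the chains which omit $p$ or $s$; it is empty if $p=s$. We call the pair $(p,s)$ \emph{short} if $s\leq p+\mm$.

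\begin{lemma}\label{lem:short}
If $(p,s)$ is not short, then $\partial K[p,s]$ is a strong deformation retract of $K[p,s]$.
\end{lemma}

\begin{proof}
The complex $K[p,s]$ is a cone, and $\partial K[p,s]$ is the suspension of the poset $\Delta=\{z\in\cZ\,|\,p<z<s\}$. So it is enough to show that $\Delta$ is contractible. For $z\in\cZ$ with $z>p$ set
$$\psi(z)=\big(z\wedge(p+\mm)\big)^-.$$
By Lemma \ref{lem:closure}, $\psi$ preserves the order, $\psi(z)\in\cZ$ and $p\leq\psi(z)\leq z$.

We claim that $\psi(z)\neq p$. For $t\geq0$ put $z^t=z\wedge(p+t\mm)$ and $d^t=z^{t+1}-z^t$, so that $\oo\leq d^t\leq d^0$. If $\psi(z)=p$, then $\gh(p+d^0)=\gh(p)$. The minimum of $z^{t+1}$ and $p+t\mm$ is $z^t$, so their maximum is $p+t\mm+d^t$. Hence (\ref{eq:sub}) and (\ref{eq:trans}) give
$$\gh(z^{t+1})-\gh(z^t)\leq\gh(p+t\mm+d^t)-\gh(p+t\mm)\leq\gh(p+d^t)-\gh(p)=0 .$$
As $z^t=z$ for large $t$, we get $\gh(z)=\gh(p)$. This is impossible for $z\in\cG$ with $z>p$, and the claim follows.

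Since $s\not\leq p+\mm$, we also have $\psi(s)\neq s$. Thus $\psi(s)\in\Delta$ and $\psi(\Delta)\subset\Delta$. The inequalities $z\geq\psi(z)\leq\psi(s)$ and (Q1) contract $\Delta$ to a point.
\end{proof}

\begin{proposition}\label{prop:attach}
The complex $K$ is obtained from $K_n$ by successively gluing $K[p,s]$ along $\partial K[p,s]$, once for each pair $p\leq s$ in $\cZ$ with $W(p,s)>n$. Only short pairs can change the homotopy type.

Consequently, if $\bH^q_{\red,2n}(C,o)\neq0$, then there is a chain $z_0<\dots<z_{q+1}$ in $\cZ$ such that $(z_0,z_{q+1})$ is short and $W(z_0,z_{q+1})\geq n+1$.
\end{proposition}

\begin{proof}
Add the complexes $K[p,s]$ in order of nondecreasing $|s-p|$. When $K[p,s]$ is added, the chains of $\partial K[p,s]$ are already present and its other chains are not. Together with Lemma \ref{lem:short} this proves the first part.

If $\widetilde H^q(S_n,\bZ)\neq0$, then $H^{q+1}(K,K_n)\neq0$ by Theorem \ref{th:model}. By excision and the exact sequences of triples, $H^{q+1}(K[p,s],\partial K[p,s])\neq0$ for some pair with $W(p,s)>n$. This pair is short, and $K[p,s]$ has a $(q+1)$-simplex containing $p$ and $s$.
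\end{proof}

\subsection{The weight of a short chain}\label{ss:weight}
Fix $s\in\cZ\setminus\{\oo\}$ and put $b=s-\mm\geq\oo$. For a lattice point $y\in R(b,s)$ define
$$\phi(y)=\big(\hh(y)-\hh(b)\big)+\big(\gh(s)-\gh(y)\big).$$
We show that a long chain in $R(b,s)$ makes $\phi$ large everywhere, and that this forces $W(b,s)$ to be small.

\begin{lemma}\label{lem:chain}
If $R(b,s)$ contains a chain $z_0<\dots<z_k$ of local minima, then $\phi(y)\geq k$ for every lattice point $y\in R(b,s)$.
\end{lemma}

\begin{proof}
By the monotonicity of $\hh$ and $\gh$,
$$\phi(y)\geq\sum_{t=1}^k\Big(\big[\hh(y\wedge z_t)-\hh(y\wedge z_{t-1})\big]+\big[\gh(y\vee z_t)-\gh(y\vee z_{t-1})\big]\Big),$$
and every square bracket is nonnegative. Fix $t$ and choose $i$ with $(z_{t-1})_i<(z_t)_i$. If $y_i>(z_{t-1})_i$, then $(y\wedge z_{t-1})+e_i\leq y\wedge z_t$, and the first bracket is positive by (\ref{eq:S}) with $\sigma=z_{t-1}$. Otherwise $y_i<(z_t)_i$. Then $(y\vee z_t)-e_i\geq y\vee z_{t-1}$, and the second bracket is positive by (\ref{eq:G}) with $\gamma=z_t$.
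\end{proof}

For $t\geq0$ let $y_t=(t\mm\wedge s)\vee b$ be the point of $R(b,s)$ nearest to $t\mm$.

\begin{proposition}\label{prop:key}
For every $j\geq1$,
$$W(b,s)\leq 2\hh(j\mm)-\sum_{t=1}^{2j-1}\phi(y_t).$$
\end{proposition}

\begin{proof}
Put $\rho=\hh(s)-\hh(b)$. From the definitions, every lattice point $y\in R(b,s)$ satisfies
\begin{equation}\label{eq:phi}
2\big(\hh(y)-\hh(b)\big)+|s-y|=\phi(y)+\rho,\qquad w(s)-w(y)=\rho-\phi(y).
\end{equation}
Set $a=j\mm\wedge s$ and $u=a\vee(s-a)$. We estimate $w(a)$ and $w(s)-w(u)$, and then compare $w(u)$ with $w(a)$.

\smallskip\noindent{\bf Step 1.} For $0\leq t\leq j$ let $a_t=j\mm\wedge\big(s+(j-t)\mm\big)$. These points decrease from $a_0=j\mm$ to $a_j=a$. For $t<j$ we have
$$a_t=(t\mm\wedge s)+(j-t)\mm,\qquad a_{t+1}=(t\mm\wedge b)+(j-t)\mm .$$
The points $t\mm\wedge s$ and $b$ have minimum $t\mm\wedge b$ and maximum $y_t$. So (\ref{eq:trans}) and (\ref{eq:sub}) give
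$$\hh(a_t)-\hh(a_{t+1})\geq\hh(t\mm\wedge s)-\hh(t\mm\wedge b)\geq\hh(y_t)-\hh(b).$$
Moreover,
$$\big((t+1)\mm\wedge s\big)-(t\mm\wedge s)=\mm+(t\mm\wedge b)-(t\mm\wedge s)=\mm+b-y_t=s-y_t,$$
so $|a|=\sum_{t=0}^{j-1}|s-y_t|$. Summing over $t$ and using (\ref{eq:phi}), we obtain
\begin{equation}\label{eq:step1}
w(a)=2\hh(a)-|a|\leq2\hh(j\mm)-\sum_{t=0}^{j-1}\big(\phi(y_t)+\rho\big).
\end{equation}

\smallskip\noindent{\bf Step 2.} For $0\leq t\leq j$ let $u_t=a\vee(s-t\mm)$. Since $s-a=(s-j\mm)\vee\oo$, these points decrease from $u_0=s$ to $u_j=u$. Fix $t<j$ and put $v=(a+t\mm)\vee b$. Then
$$u_{t+1}+t\mm=v,\qquad u_t+t\mm=v\vee s,\qquad v\wedge s=\big((j+t)\mm\wedge s\big)\vee b=y_{j+t}.$$
So (\ref{eq:trans}) and (\ref{eq:sub}), applied to $w$, give
$$w(u_t)-w(u_{t+1})\leq w(v\vee s)-w(v)\leq w(s)-w(y_{j+t}).$$
Summing over $t$ and using (\ref{eq:phi}), we obtain
\begin{equation}\label{eq:step2}
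w(s)-w(u)\leq\sum_{t=j}^{2j-1}\big(\rho-\phi(y_t)\big).
\end{equation}

\smallskip\noindent{\bf Step 3.} By (\ref{eq:fold}) we have $w(u)\leq w(a)$. When we add (\ref{eq:step1}) and (\ref{eq:step2}), the terms $\rho$ cancel, and we get
$$w(s)\leq2\hh(j\mm)-\sum_{t=0}^{2j-1}\phi(y_t).$$
This is the assertion, because $y_0=b$ and $w(s)+\phi(b)=W(b,s)$.
\end{proof}

\begin{corollary}\label{cor:key}
Let $p=z_0<\dots<z_k=s$ be a chain in $\cZ$ with $k\geq1$ and $(p,s)$ short. Then
$$k\leq\hh(s)-\hh(s-\mm)\leq m-k,\qquad\text{and}\qquad W(p,s)\leq2\hh(j\mm)-(2j-1)k\quad\text{for all }j\geq1.$$
In particular, $W(p,s)\leq2-k$.
\end{corollary}

\begin{proof}
The chain lies in $R(b,s)$, so $\phi\geq k$ and $W(p,s)\leq W(b,s)$. The first claim follows from $\phi(s)=\hh(s)-\hh(b)$ and $\phi(b)=m-\phi(s)$. The second follows from Proposition \ref{prop:key}, and the last is the case $j=1$.
\end{proof}

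\section{First application. The optimal nonpositivity theorem}

\subsection{The upper bounds}

\begin{theorem}\label{th:main}
If $\bH^q_{\red,2n}(C,o)\neq0$, then $m\geq2q+2$ and
\begin{equation}\label{eq:main}
n\leq q-2\big(j(q+1)-\hh(j\mm)\big)\qquad\text{for every }j\geq1.
\end{equation}
In particular $n\leq-q$. If $(C,o)\subset(\bC^N,0)$, then $n\leq-\beta(N,q)$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:key}, with $k=q+1$, to the chain given by Proposition \ref{prop:attach}. We get $m\geq 2q+2$ and $n+1\leq2\hh(j\mm)-(2j-1)(q+1)$, which is (\ref{eq:main}). For $j=1$ it reads $n\leq-q$.

The ideal $\cF(j\mm)$ contains the $j$-th power of the maximal ideal. So for a curve in $(\bC^N,0)$ we have $\hh(j\mm)\leq\sum_{i=0}^{j-1}\binom{N+i-1}{i}$, and (\ref{eq:main}) gives
$$n\leq -q-2\sum_{i=1}^{j-1}\Big(q+1-\binom{N+i-1}{i}\Big).$$
For the least $j\geq1$ with $\binom{N+j-1}{j}\geq q+1$, the right hand side is $-\beta(N,q)$.
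\end{proof}

\begin{corollary}\label{cor:cells}
For $n>0$ the space $S_n$ is contractible. For $n\leq0$ it can be made contractible by attaching finitely many cells of dimension at most $1-n$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:model} and Proposition \ref{prop:attach}, the contractible space $K$ is obtained from $S_n$, up to homotopy, by attaching one $k$-cell for each chain $z_0<\dots<z_k$ with $(z_0,z_k)$ short and $W(z_0,z_k)>n$. If $k\geq1$, then $k\leq1-n$ by Corollary \ref{cor:key}. If $k=0$, then $n<0$ by Lemma \ref{lem:fold}.
\end{proof}

\subsection{Extremal curves}
The bounds are attained by unions of singular branches which stay very close to their tangent lines.

Fix $N\geq2$ and $q\geq 0$, and put $k=q+1$. Let $P_1,\dots,P_k\in\bC^N$ be distinct points with first coordinate $1$. Let $H(i)$ be the rank of the map which evaluates homogeneous polynomials of degree $i$ at these points. Adding a generic point raises this rank by one, unless the map is already injective. We may therefore choose the points so that
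$$H(i)=\min\Big\{k,\binom{N+i-1}{i}\Big\}\qquad\text{for all }i\geq0.$$
Let $j\geq0$ be the least integer with $H(j)=k$, and put $\delta_0=\sum_{i\geq0}(k-H(i))$. Then $\beta(N,q)=2\delta_0-q$.

\begin{proposition}\label{prop:ex}
Choose integers $m_a\geq2$ and $j_a\geq j$ for $1\leq a\leq k$, and a prime $E>\max_a(j_a+1)m_a$. Let $(C,o)\subset(\bC^N,0)$ be the union of the $k$ branches
$$t\longmapsto t^{m_a}P_a+t^E(0,\dots,0,1).$$
Then $m=\sum_am_a$, and $\bH^q_{\red,2n}(C,o)$ has a direct summand $\bZ$ for
$$n=-\beta(N,q)-\sum_{a=1}^kj_a(m_a-2).$$
\end{proposition}

\begin{proof}
The branches have distinct tangents. The $a$-th has local ring $\bC\{t^{m_a},t^E\}$, so its multiplicity is $m_a$ and the given map is its normalization. A power series $f=\sum_if_i$, with $f_i$ homogeneous of degree $i$, restricts to $\sum_if_i(P_a)t^{im_a}$ modulo $t^E$.

Let $j\mm\leq\ell\leq E\cdot\mathbf 1$. Then $\vv(f)\geq\ell$ if and only if $f_i(P_a)=0$ whenever $im_a<\ell_a$. In each degree $i<j$ all $k$ conditions are imposed, and they have rank $H(i)$. In each degree $i\geq j$ the imposed conditions are independent. Hence
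$$\hh(\ell)=\sum_a\lceil\ell_a/m_a\rceil-\delta_0,\qquad w(\ell)=-2\delta_0+\sum_a\big(2\lceil\ell_a/m_a\rceil-\ell_a\big).$$
The $a$-th summand of $w$ equals $1-j_a(m_a-2)$ at $\ell_a=j_am_a+1$. Since $m_a\geq2$, it is smaller by one at $\ell_a=j_am_a$ and at $\ell_a=j_am_a+2$.

So the point $\ell^*=(j_am_a+1)_a$ has weight $n+1$, and all other lattice points of $B=R(\ell^*-\mathbf 1,\ell^*+\mathbf 1)$ have weight at most $n$. Therefore $\partial B\subset S_n\subset\bR^k\setminus\{\ell^*\}$. Radial projection from $\ell^*$ retracts $S_n$ onto the $q$-sphere $\partial B$.
\end{proof}

\begin{theorem}\label{th:sharp}
Let $q\geq0$. There is a curve with $\bH^q_{\red,2n}(C,o)\neq0$ in each of the following cases:

\noindent (a) $n$ is any integer with $n\leq-q$;

\noindent (b) $(C,o)\subset(\bC^N,0)$ for a given $N\geq2$, and $n=-\beta(N,q)$;

\noindent (c) $(C,o)$ is a plane curve of given multiplicity $m\geq2q+2$, and $n=-q(m-q-2)$.
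\end{theorem}

\begin{proof}
We use Proposition \ref{prop:ex}. For \textit{(b)} take all $m_a=2$. For \textit{(a)} take $N>q$, so that $\beta(N,q)=q$ and $j\leq1$. The value $n=-q$ is covered by \textit{(b)}. The choice $m_1=3$ and $m_a=2$ for $a>1$ gives $n=-q-j_1$ for any $j_1\geq1$. For \textit{(c)} take $N=2$, so that $j=q$, and choose $\sum_am_a=m$ and all $j_a=q$. Then $n=-q^2-q(m-2q-2)=-q(m-q-2)$.
\end{proof}

\begin{example}
The bound $n\leq-q$ is also optimal among Gorenstein curves. Let $V\subset\bC^k$ be the hyperplane of vectors with coordinate sum zero, and consider the subring
$$\cO=\bC\cdot1+t^2\,\bC^k+t^4\,\bC^k+t^5\,V+t^6\,\overline\cO\quad\text{of}\quad\overline\cO=\bC\{t\}^k.$$
Here $\ccc=6\cdot\mathbf 1$ and $\hh(\ccc)=3k$, so $w(\ccc)=0$ and the curve is Gorenstein. On $\{2,3,4\}^k$ we have $w(\ell)=2-2k+\#\{a\,|\,\ell_a=3\}$. As above, $S_{-q}$ retracts onto a $q$-sphere, where $q=k-1$.
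\end{example}

\section{Second application. Bounds involving the multiplicity}

In this section $(C,o)$ is Gorenstein. Then $\cZ$ is stable under $z\mapsto\ccc-z$. Indeed, this map exchanges $\oo$ and $\ccc$. Any other $z\in\cZ$ satisfies $z\geq\mathbf 1$, so the neighbours of $\ccc-z$ in $\bZ^r_{\geq 0}$ lie in $R(\oo,\ccc)$, where $w$ is symmetric. In particular, $\mm\leq z\leq\ccc-\mm$ for all $z\in\cZ\setminus\{\oo,\ccc\}$.

\subsection{Plane curves}
Let $(C,o)\subset(\bC^2,0)$ and $A=\bC\{x,y\}$. Let $I(\ell)\subset A$ be the preimage of $\cF(\ell)$, and let $\rho(\ell)$ be the least order of an element of $I(\ell)$. For a generic linear form $x$ we have $\vv(x)=\mm$ and $\dim A/(I(\ell),x)=\rho(\ell)$. If $\ell\geq\mm$, then $(I(\ell):x)=I(\ell-\mm)$, and hence
\begin{equation}\label{eq:order}
\rho(\ell)=\hh(\ell)-\hh(\ell-\mm).
\end{equation}

\begin{proposition}\label{prop:plane}
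Let $z\neq\oo$ be a local minimum of a plane curve, and let $\rho=\rho(z)$. Then
$$w(z)\leq-\rho\,(m-1-\rho).$$
\end{proposition}

\begin{proof}
By (\ref{eq:order}) and (\ref{eq:gor}) we have $\rho(\ccc)=\gh(\mm)=m-1$. This settles the case $z=\ccc$, and it shows that $\kappa:=m-1-\rho\geq0$. Assume $z\neq\ccc$. The same formulas, together with $xI(z)\subset I(z+\mm)$, give
\begin{equation}\label{eq:orders}
\rho(\ccc-z)=\gh(z+\mm)-\gh(z)=m-\rho(z+\mm)\geq\kappa .
\end{equation}
Since $\ccc-z$ is the value of an element of $I(\ccc-z)$, it follows that $\ccc\geq z+\kappa\mm$.

The ideal $I(z)$ contains an element of value $z$ and an element of order $\rho$. A generic linear combination $f$ of the two has both properties. Since $(I(\ccc):f)=I(\ccc-z)$, formula (\ref{eq:gor}) gives
\begin{equation}\label{eq:dim}
\dim I(z)/\big(fA+I(\ccc)\big)=\hh(\ccc)-\hh(z)-\hh(\ccc-z)=-w(z).
\end{equation}

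Choose generic linear coordinates, so that $\vv(x)=\mm$ and $f(0,y)$ has order $\rho$. By Weierstrass division, $A=fA\oplus P$ with $P=\bigoplus_{i<\rho}\bC\{x\}y^i$. Hence $I(z)=fA\oplus L$, where $L=P\cap I(z)$. The module $L$ has finite codimension in $P$, so it is free of rank $\rho$ over $\bC\{x\}$. We claim that
$$I(\ccc)\subset fA\oplus x^\kappa L.$$
By (\ref{eq:dim}) this implies $-w(z)\geq\dim L/x^\kappa L=\rho\kappa$, as required.

Write $g\in I(\ccc)$ as $g=af+\theta$ with $a\in A$ and $\theta\in P$. The initial forms of $af$ and $\theta$ cannot cancel, since for $a\neq0$ the former has degree at least $\rho$ in $y$. So $\ord(af)\geq\ord g\geq m-1$, that is, $\ord a\geq\kappa$. Thus both $g$ and $af$ have value at least $z+\kappa\mm$, and so does $\theta$. Every element of $L$ has order at least $\rho$ and degree less than $\rho$ in $y$, so it lies in $xP$. Division by $x$ lowers the value by $\mm$. We can therefore divide $\theta$ by $x$ successively $\kappa$ times without leaving $L$. This proves the claim.
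\end{proof}

\begin{theorem}\label{th:plane}
If $(C,o)$ is a plane curve and $\bH^q_{\red,2n}(C,o)\neq0$, then $n\leq-q(m-q-2)$.
\end{theorem}

\begin{proof}
Put $k=q+1$. Let $s$ be the last element of the chain given by Proposition \ref{prop:attach}, and let $\rho=\rho(s)$. By Corollary \ref{cor:key} and (\ref{eq:order}), $k\leq\rho\leq m-k$. Proposition \ref{prop:plane} then gives
$$n+1\leq W(s-\mm,s)=w(s)+m-\rho\leq m-\rho(m-\rho)\leq m-k(m-k)=1-q(m-q-2).\qedhere$$
\end{proof}

\begin{remark}
Proposition \ref{prop:plane} also refines the Multiplicity Formula for plane curves \cite[Theorem 5.2.5]{KNS}. Let $m\geq3$ and $z\in\cZ\setminus\{\oo,\ccc\}$. By (\ref{eq:orders}) we have $\rho(z)+\rho(\ccc-z)\leq m$. Replacing $z$ by $\ccc-z$ if necessary, we may assume $1\leq\rho(z)\leq m-2$. The proposition gives $w(z)\leq2-m=w(\mm)$, so $M=2-m$.
\end{remark}

\subsection{Gorenstein curves}
By subsection \ref{ss:locmin}, the number $M$ of (\ref{eq:M}) is the largest negative weight of a local minimum. For arbitrary curves it gives no upper bound on $m$. For instance, the monomial curve with semigroup $\{0\}\cup\bZ_{\geq m}\setminus\{2m-2\}$ has $M=w(\ccc)=-1$ for every $m\geq3$. The Gorenstein case is different.

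\begin{theorem}\label{th:gormult}
If $(C,o)$ is Gorenstein and $m\geq4$, then $2-M\leq m\leq-2M$. Both bounds are attained for every $M\leq-2$.
\end{theorem}

\begin{proof}
The first inequality holds because $\mm\in\cZ$, and it is an equality for plane curves. For the second we must show that $w(z)\leq-m/2$ for $z\in\cZ\setminus\{\oo,\ccc\}$. In terms of $D=w(z)-w(\mm)$, this reads $2D\leq m-4$. We may assume $D\geq1$, so that $z\neq\mm,\ccc-\mm$. Then the vectors
$$d=\mm\wedge(z-\mm),\qquad d'=\mm\wedge(\ccc-z-\mm)$$
are nonnegative and nonzero. Since $z\in\cZ$, the integers
$$\alpha=\gh(z)-\gh(z-d),\qquad\alpha'=\hh(z+d')-\hh(z)$$
are positive. Apply (\ref{eq:fold}) with $a=\mm$ to $z$ and to $\ccc-z$. Using the symmetry of $w$, we get $w(z-d)\leq w(\mm)$ and $w(z+d')\leq w(\mm)$. Hence
\begin{equation}\label{eq:D}
D\leq|d|-2\alpha,\qquad D\leq|d'|-2\alpha'.
\end{equation}

Put $u=d'\wedge(\mm-d)$ and $v=d'\vee(\mm-d)$, and let
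$$\lambda=|d'-u|=|v-\mm+d|\geq|d|+|d'|-m.$$
By (\ref{eq:sub}) and (\ref{eq:trans}),
$$\hh(z+d')-\hh(z+u)\geq\hh(z+v)-\hh(z+\mm-d)\geq\hh(z-\mm+v)-\hh(z-d).$$
Therefore
$$\lambda\leq\big[\hh(z+d')-\hh(z+u)\big]+\big[\gh(z-\mm+v)-\gh(z-d)\big].$$
The first bracket is at most $\alpha'$, with strict inequality if $u\neq\oo$. The second is at most $\alpha$, with strict inequality if $v\neq\mm$. So $\lambda\leq\alpha+\alpha'-\epsilon$, where $\epsilon$ counts how many of the conditions $u\neq\oo$, $v\neq\mm$ hold. Adding the inequalities (\ref{eq:D}) gives
$$2D\leq m+\lambda-2(\alpha+\alpha')\leq m-(\alpha+\alpha'+\epsilon).$$
If $\epsilon=2$ we are done. If $u=\oo$, then $\lambda=|d'|$, and (\ref{eq:D}) gives $1\leq D\leq\alpha-\alpha'$. If $v=\mm$, then $\lambda=|d|$ and $1\leq D\leq\alpha'-\alpha$. These two cases exclude each other. In either of them $\epsilon=1$ and $\alpha+\alpha'\geq3$, so again $2D\leq m-4$.

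To see that the second bound is attained, let $e\geq2$ and consider the complete intersection
$$C=\{x_1x_2=0,\ x_3^e=x_1^e+x_2^e\}\subset\bC^3 .$$
It consists of $m=2e$ lines. The vector $z=\vv(x_1+x_2^{e-1})$ has entries $e-1$ on the $e$ lines in $\{x_1=0\}$, and entries $1$ on the other lines. A binary form of degree at most $e-2$ which vanishes on $e-1$ lines is zero. So $\cF(z)$ and all the ideals $\cF(z-e_i)$ are equal to $(x_1)+(x_2,x_3)^{e-1}$. Hence $z\in\cZ$ and $w(z)=2\binom e2-e^2=-e$. Thus $M\geq-e$, and the inequality just proved forces $M=-e$.
\end{proof}

\section{Third application. The Gorenstein property and the space $S_0$}

\subsection{The homotopy type in weight zero}
The Gorenstein criterion \cite[Theorem 4.2.1]{KNS} involves the kernel of $U$ on $\bH^0_0$. For $m\geq3$ the next theorem shows that the rank of $\bH^0_0$ is enough. We use \cite[Theorem 3.2.10(b)]{KNS}: if $m\geq3$, then every local minimum of weight $0$ is equal to $\oo$ or $\ccc$.

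\begin{theorem}\label{th:S0}
Every connected component of $S_0$ is contractible. If $m\geq3$, the number of components is three when $(C,o)$ is Gorenstein, and two otherwise.
\end{theorem}

\begin{proof}
Let $\nu$ be the number of short pairs $(p,s)$ with $W(p,s)\geq1$. For such a pair $p\neq s$ by Lemma \ref{lem:fold}, and no local minimum lies strictly between $p$ and $s$ by Corollary \ref{cor:key}. So $K[p,s]$ is an edge. By Theorem \ref{th:model} and Proposition \ref{prop:attach}, $S_0$ becomes contractible after $\nu$ arcs are attached. These arcs must join the components of $S_0$ in the pattern of a tree. So there are $\nu+1$ components, and each is a retract of a contractible space.

Now let $m\geq3$. The pair $(\oo,\mm)$ has $W=1$, and it is the only pair with $p=\oo$ counted by $\nu$. Suppose that a pair with $p\neq\oo$ is counted. In the notation of subsection \ref{ss:weight} we have $y_1=\mm\vee b\leq p$. Proposition \ref{prop:key} with $j=1$ gives
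$$1\leq W(p,s)\leq W(b,s)\leq2-\phi(y_1)\leq2-\big(\gh(s)-\gh(p)\big).$$
Hence $w(s)=W(p,s)-(\gh(s)-\gh(p))\geq0$. It follows that $w(s)=0$, so $s=\ccc$ and $(C,o)$ is Gorenstein. Then $\ccc-\mm$ is the greatest element of $\cZ\setminus\{\ccc\}$, so $p=\ccc-\mm$.

Conversely, let $(C,o)$ be Gorenstein. Then $(\ccc-\mm,\ccc)$ is a short pair, and $W(\ccc-\mm,\ccc)=\hh(\mm)=1$ by (\ref{eq:gor}). It differs from $(\oo,\mm)$ because $w(\mm)<0=w(\ccc)$. Thus $\nu=2$ in the Gorenstein case, and $\nu=1$ otherwise.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AgNe} T. \'Agoston and A. N\'emethi, \emph{Analytic lattice cohomology of isolated curve singularities}, arXiv:2301.08981.

\bibitem{BdM} J. E. Bonin and A. de Mier, \emph{The lattice of cyclic flats of a matroid}, Ann. Comb. {\bf 12} (2008), 155--170.

\bibitem{KNS1} A. A. Kubasch, A. N\'emethi and G. Schefler, \emph{Multiplicity and lattice cohomology of plane curve singularities}, Rev. Roumaine Math. Pures Appl. {\bf 69} (2024).

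\bibitem{KNS} A. A. Kubasch, A. N\'emethi and G. Schefler, \emph{Structural properties of the lattice cohomology of curve singularities}, arXiv:2410.00551.

\bibitem{Nlattice} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 507--543.

\bibitem{NS} A. N\'emethi and G. Schefler, \emph{Lattice homology of integrally closed submodules and Artin algebras}, arXiv:2603.26189.

\bibitem{Quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. {\bf 28} (1978), 101--128.

\end{thebibliography}

\end{document}
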